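\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\ntr}{\overline{\mathrm{tr}}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\HS}{\mathrm{HS}}

\title{The finite-depth ceiling of peaked-circuit generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aaronson and Zhang build peaked circuits by following $\tau_r$ random
brickwall layers on $n$ qubits with $\tau_p$ optimized ones. The largest
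peakedness available to any optimizer is the ceiling $\delta^*$. Jamoussi
bounded it in the deep limit, where a Haar-random state replaces the random
layers, and left it open at the operating regime $(\tau_r,\tau_p)=(n,n/2)$.
Here we bound it at finite depth. At the operating regime we prove
$\Ee\,\delta^*\le\exp(-n^{\mu})$ for a constant $\mu>0$ and all large $n$,
so no optimizer reaches an inverse-polynomial peak. At every polynomial
depth $\tau_r\ge n$, such a peak requires $\tau_p=\Omega(\tau_r)$, which is
the optimal order. When $\tau_p=o(\tau_r/\log^2\tau_r)$ and
$\log\tau_r=o(n)$, we determine the decay exponent:
$\Ee\,\delta^*=2^{-n+o(n)}$, as in the deep limit. The fully exponential
decay that Aaronson and Zhang conjecture at a fixed depth ratio remains open.
\end{abstract}

\section{Introduction}

A peaked circuit puts noticeable weight on one output string, which lets a
verifier test a quantum device with few samples. Aaronson and Zhang \cite{AZ}
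propose to make one by appending $\tau_p$ trainable layers to $\tau_r$ random
layers. Inverting the circuit gives a perfect peak at $\tau_p=\tau_r$. Their
Problem~1.3 asks whether $\tau_p=\tau_r/2$ or $\tau_p=\sqrt{\tau_r}$ can give a
nontrivial one. At $(\tau_r,\tau_p)=(n,n/2)$ their gradient descent reaches
peaks that shrink with $n$. They leave open whether the optimizer is at fault.

Jamoussi \cite{J} studies the landscape of this optimization. The general
bound in that work is a deep-limit ceiling: if the scrambled state is
Haar-random, the expected optimum is at most $\mathrm{poly}(n)\,2^{-n}$. A
circuit of depth $n$ is far from that limit. The finite-depth bound of
Ref.~\cite{J} rests on Schmidt rank and is vacuous at $\tau_p=n/2$. The
possibility that a better optimizer reaches a large peak therefore survives.

Known lower bounds on circuit complexity do not remove it. The route through
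spectral gaps \cite{BHH,BCHKP,CHHLMT,BH} loses at least a factor $n$ in depth,
so it says nothing at $\tau_r=n$. Li \cite{Li} removes that factor for
all-to-all unitaries at constant error, but loses a logarithm. The operating
regime allows only a factor two, and it calls for a bound on states at
vanishing fidelity.

We prove three results about the true finite-depth ensemble. Each bounds the
global maximum, so each holds for every optimizer and every budget.
\begin{enumerate}
\item At the operating regime, and at a depth ratio slightly above $1/2$, the
expected ceiling is at most $\exp(-n^{\mu})$ (Theorem~\ref{thm:linear}(a)).
\item For $n\le\tau_r\le n^{\beta}$ the same bound holds at every fixed ratio
below $1/(1+\beta)$ (Theorem~\ref{thm:linear}(b)). For polynomial $\tau_r$ this
raises the bound $\tau_p=\Omega((\tau_r/n)^{0.19})$ of Ref.~\cite{AZ} to
$\Omega(\tau_r)$.
\item For $\tau_p=o(\tau_r/\log^2\tau_r)$ and $\log\tau_r=o(n)$, the expected
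ceiling is $2^{-n+o(n)}$ (Theorem~\ref{thm:haar}). This covers
$\tau_p=\sqrt{\tau_r}$ and carries the deep-limit exponent to finite depth.
\end{enumerate}
Sec.~\ref{sec:setup} fixes the setting, and Secs.~\ref{sec:linear}
and~\ref{sec:haar} give the results. Secs.~\ref{sec:prior}
and~\ref{sec:limits} discuss earlier work and what remains unproved.
Appendix~\ref{app} completes the proofs.

\section{Setup and conventions}
\label{sec:setup}

\subsection{The ceiling}

Let $n$ be even. The instance $U$ is an open-boundary brickwall of depth
$\tau=\tau_r$ with independent Haar gates in $U(4)$. Its first layer acts on
the pairs $(1,2),(3,4),\dots$ The peaking circuit $V$ continues the pattern for
$\tau_p$ layers with arbitrary two-qubit gates. We write $\ket0$ for
$\ket{0^n}$ and set
\[
\ket\varphi=U\ket0,\qquad \delta^*=\max_V|\bra0V\ket\varphi|^2 .
\]
The maximum includes every parametrization of the gates. It does not decrease
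when $\tau_p$ grows.

We write $\ntr X=2^{-n}\mathrm{Tr}\,X$ for the normalized trace and
$\cQ X=X-(\ntr X)1$ for the traceless part. The norms $\|X\|_2$ and $\|X\|_4$
are Schatten norms taken with $\ntr$. The norm $\|\cdot\|_{\HS}$ is the
unnormalized Hilbert--Schmidt norm, and $\|\cdot\|$ is the operator norm.
For real vectors, $|x|$ is the Euclidean norm. The symbol $\log$ has base two.

\subsection{Two tools}

We use the following theorem of Baer and Haah \cite{BH}. Let $\pi$ be a
finite-dimensional unitary representation of $SU(2^\ell)$, and let $\Gamma$ be a
two-layer Haar brickwall on an open chain of $\ell$ qubits. Then
\begin{equation}
\big\|\Ee\,\pi(\Gamma)-\Ee_{\rm Haar}\,\pi\big\|\le\lambda:=1-2^{-53}.
\label{eq:gap}
\end{equation}
The average over one layer is an orthogonal projection, so the order of the two
layers does not matter. For $2m$ layers the bound is $\lambda^m$. We need only
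representations $W\mapsto(W\otimes\overline W)^{\otimes k}$, in which gate
phases cancel. Dong and Fan \cite{DF} improve the constant.

The second tool discretizes the peaking circuit. Its loss is multiplicative,
so it applies to arbitrarily small peaks.

\begin{lemma}[Rounding]
\label{lem:net}
Fix the positions of $N$ two-qubit gates, put $P=9N+3n$, and let $J\ge4$ be an
integer. There is a set $\mathcal W$ of at most $J^P$ unit vectors such that,
for every circuit $V$ with those gate positions and every vector $\psi$,
\[
|\bra0V\ket\psi|^2\le e^{20P/J^2}\max_{w\in\mathcal W}|\braket w\psi|^2 .
\]
\end{lemma}

\section{Linear peaking depth: no inverse-polynomial peak}
\label{sec:linear}

\begin{theorem}
\label{thm:linear}
In each case below there is $\mu>0$, depending only on the constants named,
such that $\Ee\,\delta^*\le\exp(-n^\mu)$ for all sufficiently large $n$.
\begin{enumerate}
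\item[(a)] $n/K\le\tau_r\le Kn$ and
$\tau_p\le(\frac12+\varepsilon_K)\tau_r$. Here $K\ge1$ is arbitrary and
$\varepsilon_K>0$ depends only on $K$.
\item[(b)] $n\le\tau_r\le n^\beta$ and $\tau_p\le\kappa\tau_r$. Here
$\beta\ge1$ and $0<\kappa<1/(1+\beta)$.
\end{enumerate}
\end{theorem}

By Markov's inequality, $\delta^*\le\exp(-n^\mu/2)$ for all but a fraction
$\exp(-n^\mu/2)$ of the instances.

The proof perturbs almost every random gate in nine directions. Most of the
perturbed states are nearly orthogonal, so one probe state can serve only a
tiny fraction of them. Each random parameter lowers the logarithm of that
fraction by about $\frac12\ln n$. Each peaking parameter costs
$\frac12\ln(n\tau)$ in the union bound. This gives (b).

At $(n,n/2)$ the two sides tie. We break the tie by granting the optimizer an
arbitrary unitary on the first $a$ qubits. That removes a light-cone triangle of
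$a^2/4$ peaking gates from the union bound. It hides only about $a^2/(4v)$
random gates, for any $v$ below the butterfly velocity $3/5$. A peaking gate
weighs twice as much as a random one, so the exchange is favorable once $v>1/2$.

\subsection{A family of nearby instances}
\label{sec:family}

Fix small constants $\varepsilon>0$ and $0<\gamma<1/8$, to be chosen at the end.
In case (b) put $K=1$. Set
\[
s=2\lfloor n^\gamma/2\rfloor,\quad g=2\lceil\varepsilon s/2\rceil,\quad
j=\lfloor s/\ln^2n\rfloor,\quad q=\lceil\tau/n\rceil,\quad
\sigma=(nqs^6)^{-1/2}.
\]
In this section and in Appendices~\ref{app:decor}--\ref{app:sep}, $n$ is large.
The positive constants $c,C$ may depend on $K,\beta,\varepsilon,\gamma$, while
$C_0$ depends only on $K$.

Leave the first $\lceil\varepsilon n\rceil$ layers untouched. Divide the rest
into alternating \emph{windows} of $s$ layers and \emph{gaps} of $g$ layers,
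with fewer than $s+g$ layers left over.

In case (a), put $a=\lfloor n/(20K)\rfloor$, $A=\{1,\dots,a\}$ and $v=11/20$. A
gate on $(y,y+1)$ that is followed by $D$ layers of $U$ is \emph{active} if it
lies in a window and
\begin{equation}
y>a+\varepsilon n-vD .
\label{eq:wedge}
\end{equation}
In case (b), put $a=0$ and $A=\emptyset$, and call every gate in a window active.

A \emph{location} $u$ is an active gate together with one of the nine
weight-two Pauli operators on its qubits. Order the locations compatibly with
time. In case (a), condition~\eqref{eq:wedge} excludes at most
$(a+\varepsilon n)^2/(4v)+O(n)$ gates. In both cases the number $M$ of
locations therefore satisfies
\begin{equation}
M\ge\tfrac92n\tau-\tfrac{45}{11}a^2-C_0\varepsilon n\tau .
\label{eq:M}
\end{equation}

For $x\in\mathbb R^M$, follow each active gate by the rotations
$e^{ix_uQ_u}$, where $Q_u$ is the Pauli operator of location $u$. Call the
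resulting circuit $U(x)$ and its output $\varphi(x)$. By invariance of Haar
measure, $U(x)$ has the law of $U$ whenever $x$ is independent of $U$.

\begin{proposition}[Separation]
\label{prop:sep}
There is $\eta=\eta(\varepsilon)>0$ such that, with probability at least
$1-e^{-cs}$ over $U$, some subspace $\cY\subseteq\mathbb R^M$ of dimension
$d\ge M-2\varepsilon n\tau$ has the following property. For every unitary $O$
on $A$, and all $x,x'\in[-\sigma,\sigma]^M$ with $x-x'\in\cY$,
\[
|\bra{\varphi(x')}O\ket{\varphi(x)}|\le e^{-\eta|x-x'|^2/8}+e^{-j/2}.
\]
\end{proposition}

The estimate is uniform in $x$ and $x'$. This is essential, because the union
bound below runs over $\exp(\Theta(n\tau\ln n))$ probe states.

\subsection{Proof of Theorem~\ref{thm:linear}}

(i) \emph{The probes.} In case (a) take $\varepsilon_K=\varepsilon$ and assume
$\tau_p=\lfloor(\frac12+\varepsilon)\tau\rfloor$, which exceeds $a$. For each
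$t$, collect the gates in layer $t$ of $V$ that act inside
$\{1,\dots,a-t+1\}$. These gates can be applied before all others, and there are
$a^2/4-O(a)$ of them. Hence $V=V'O$ with $O$ a unitary on $A$. In case (b)
assume $\tau_p=\lfloor\kappa\tau\rfloor$ and take $O=1$. Apply
Lemma~\ref{lem:net} to $V'$ with $J=\lceil\sqrt P\rceil$. This gives
\begin{equation}
\delta^*\le e^{20}\max_{w\in\mathcal W}\max_O|\bra wO\ket\varphi|^2,\qquad
\ln|\mathcal W|\le\tfrac12P\ln(n\tau)+O(n\tau),
\label{eq:probes}
\end{equation}
where $P\le\frac92n\tau_p-\frac94a^2+O(n)$.

(ii) \emph{Packing.} Fix an instance satisfying Proposition~\ref{prop:sep}, and
fix $w$. Put $\delta=e^{-j/4}$ and $\varrho^2=4j/\eta$. Let $X_w$ be the set of
$x\in[-\sigma,\sigma]^M$ such that $|\bra wO\ket{\varphi(x)}|^2\ge\delta$ for
some unitary $O$ on $A$.

Suppose $k$ points of $X_w$ lie in one translate of $\cY$, at mutual distances
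above $\varrho$. The corresponding unit vectors $O\varphi(x)$ have pairwise
inner products of modulus at most $2e^{-j/2}\le\delta/2$. Their Gram matrix
thus has norm at most $1+k\delta/2$. That norm is also at least $k\delta$, as
testing against $w$ shows. Hence $k\le2/\delta$. On each translate of $\cY$, the
set $X_w$ is therefore covered by $2/\delta$ balls of radius $\varrho$.

(iii) \emph{Volume.} Draw the $x_u$ independently from
$\mathcal N(0,\sigma^2/s)$. The components of $x$ along $\cY$ and $\cY^\perp$
are independent. A ball of radius $\varrho$ in $\cY$ has volume at most
$(2\pi e\varrho^2/d)^{d/2}$, and the density there is at most
$(2\pi\sigma^2/s)^{-d/2}$. For small $\varepsilon$ we have $d\ge n\tau$. Also
$q\le(K+1)\tau/n$. Therefore
\[
\Pr_x[X_w]\le\frac2\delta\Big(\frac{e\varrho^2s}{d\sigma^2}\Big)^{d/2}
\le\frac2\delta\Big(\frac{Cs^8}{n}\Big)^{d/2}.
\]
Summing over $w$,
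\begin{equation}
\ln\sum_{w\in\mathcal W}\Pr_x[X_w]\le
\tfrac12\big[P\ln(n\tau)-(1-8\gamma)\,d\ln n\big]+O(n\tau).
\label{eq:balance}
\end{equation}

(iv) \emph{The balance.} In case (b), $P\le\frac92\kappa n\tau+O(n)$,
$\ln(n\tau)\le(1+\beta)\ln n$, and $d\ge(\frac92-C_0\varepsilon)n\tau$. Since
$\kappa(1+\beta)<1$, small $\varepsilon$ and $\gamma$ make
\eqref{eq:balance} at most $-cn\tau\ln n$.

In case (a), $\ln(n\tau)=2\ln n+O(1)$. Eqs.~\eqref{eq:M} and~\eqref{eq:probes}
give
\[
d-2P\ge\Big(\frac92-\frac{45}{11}\Big)a^2-C_0\varepsilon n^2
=\frac9{22}a^2-C_0\varepsilon n^2 .
\]
Choose $\varepsilon$ so that the right side is at least $a^2/4$. Then choose
$\gamma$ so that $8\gamma d\le a^2/8$. Again \eqref{eq:balance} is at most
$-cn\tau\ln n$.

(v) \emph{Conclusion.} The vector $x$ leaves $[-\sigma,\sigma]^M$ with
probability at most $2Me^{-s/2}$. Since $U(x)$ has the law of $U$,
Eq.~\eqref{eq:probes} yields
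\[
\Pr[\delta^*>e^{20}\delta]\le e^{-cs}+2Me^{-s/2}+e^{-cn\tau\ln n}.
\]
As $\delta^*\le1$, the theorem follows with $\mu=\gamma/2$. $\square$

\section{The deep-limit exponent holds at finite depth}
\label{sec:haar}

Once the depth ratio falls below an inverse squared logarithm, the peaking
layers cannot change the exponent of the peakedness.

\begin{theorem}
\label{thm:haar}
There is an absolute constant $C$ with the following property. Let
$0<\varepsilon<1$ and $\tau_r\ge2$, and suppose that
\[
\log\tau_r\le\varepsilon^2n,\qquad
1\le\tau_p\le\varepsilon^3\tau_r/\log^2\tau_r .
\]
Then $2^{-n}\le\Ee\,\delta^*\le2^{-(1-C\varepsilon)n}$.
\end{theorem}

The proof applies Eq.~\eqref{eq:gap} to many short blocks at once. Consider the
average of $k$ copies of the state. A component that is Haar-invariant on most
blocks has operator norm about $2^{-nk}$. Every other component shrinks by a
factor $\lambda$ \emph{for each block} on which it is not invariant. The
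contraction per layer is then exponential in $n/\log\tau_r$. This controls
moments of order $k\sim\varepsilon^2\tau_r/\log\tau_r$, which suffices for a
union bound over the probes (Appendix~\ref{app:haar}).

\section{Relation to prior work}
\label{sec:prior}

The closest statements are the deep-limit ceiling of Ref.~\cite{J} and
Theorem~2.4 of Ref.~\cite{AZ}. Both combine a tail bound with a count of
circuits, as is standard \cite{BHH,BCHKP}. Feeding the newer gaps
\cite{CHHLMT,BH} into that argument bounds the failure probability for one probe
by about $e^{-c\tau_r}$. The number of probes is exponential in $n\tau_p$, which
is the source of the lost factor $n$. Our block argument recovers it up to
logarithms. Contraction by many violated local constraints is the idea behind
quantum gap amplification \cite{AALV}. Blocks of logarithmic size are familiar
from shallow designs \cite{SHH}.

Li \cite{Li} proves that an all-to-all random unitary with $T$ gates has
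constant-error complexity $\Omega(T/\log T)$. That proof varies individual
gates, controls the Gram matrix of the tangent vectors, and alternates active
segments with mixing segments. We use all three ideas. Li's integration by parts
gives a small-ball exponent of order $T$. Proposition~\ref{prop:sep} controls
finite perturbations, and at polynomial depth it gives an exponent of order
$T\ln n$ with an explicit constant. Certifying generic rank at one Clifford
circuit follows Haferkamp et al.\ \cite{HFKEY}.

The dynamics of Pauli weights and the velocity $3/5$ are due to
Refs.~\cite{NVH,KRPS}. The first part of Lemma~\ref{lem:pauli} is a standard
domain-wall estimate, as in Ref.~\cite{DHB}. Expansions in fault paths come from
fault tolerance \cite{AGP}, and the use of scrambling against erasure comes from
Ref.~\cite{HP}. Product formulas for the \emph{average} fidelity under weak
noise appear in Ref.~\cite{DHB2}. Eq.~\eqref{eq:factor} below holds for a fixed
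instance and for all small coherent perturbations simultaneously.

\section{Limitations}
\label{sec:limits}

Conjecture~3.1 of Ref.~\cite{AZ} predicts exponential decay at every fixed
ratio $\tau_p/\tau_r<1$ and polynomial $\tau_r$. We do not prove it.
Theorem~\ref{thm:linear} gives a stretched exponential with a very small $\mu$,
and it does not reach ratios near one. Theorem~\ref{thm:haar} gives the exact
exponent only for vanishing ratios. Its prefactor is $2^{o(n)}$, where the deep
limit has a polynomial.

The constants are far too weak to say anything at $n=50$. The results concern a
Haar brickwall followed by a shallower brickwall. They do not exclude other ways
of generating peaked circuits.

\section{Conclusion}

For large $n$, the failure of variational generation at $(n,n/2)$ is not a
failure of the optimizer. For almost every instance, no choice of the peaking
gates has inverse-polynomial peakedness. Both depths named in Problem~1.3 of
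Ref.~\cite{AZ} are thus insufficient at $\tau_r=n$. The next question is whether
the exponent of Theorem~\ref{thm:haar} persists at every fixed ratio below one.

\appendix
\section{Proofs}
\label{app}

\subsection{Lemma~\ref{lem:net}}

Up to phase, a two-qubit gate is
$e^{i(\theta_1XX+\theta_2YY+\theta_3ZZ)}$ preceded and followed by single-qubit
unitaries \cite{KC}. Merge each trailing single-qubit unitary into the next gate
on its wire, and use Euler angles. Then $V$ is, up to phase, a product of $P$
rotations $e^{i\theta Q}$ about fixed Pauli strings. If $\theta$ lies between
consecutive multiples $\theta_-,\theta_+$ of $2\pi/J$, then
\[
e^{i\theta Q}=\frac{\sin(\theta_+-\theta)\,e^{i\theta_-Q}
+\sin(\theta-\theta_-)\,e^{i\theta_+Q}}{\sin(2\pi/J)} .
\]
The two coefficients are nonnegative, with sum at most
$1/\cos(\pi/J)\le e^{\pi^2/J^2}$. Expand all $P$ rotations in this way, and let
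$\mathcal W$ consist of the vectors $\tilde V^\dagger\ket0$ for the grid
circuits $\tilde V$. The claim follows from $2\pi^2<20$. $\square$

\subsection{Traceless operators decorrelate}
\label{app:decor}

\begin{lemma}
\label{lem:decor}
Let $\Gamma_1,\dots,\Gamma_k$ be independent Haar brickwalls of depth $2m\ge2$.
Let $\Phi_1,\dots,\Phi_k$ be fixed linear maps that do not increase
$\|\cdot\|_2$. Fix $X_0,Y$ with $\|X_0\|_2,\|Y\|_2\le1$, and put
$X_i=\Phi_i(\Gamma_i^\dagger(\cQ X_{i-1})\Gamma_i)$. Then
\[
\Ee|\ntr(Y^\dagger X_k)|^2\le\lambda^{mk}+C2^{-n},
\]
with $C$ absolute.
\end{lemma}

\emph{Proof.} View operators as vectors with inner product
$\ntr(Y^\dagger X)$, and let $\Sigma_i=\Ee\ket{X_i}\bra{X_i}$. This is positive
with trace at most one. The maps $\cQ$ and $\Phi_i$ increase neither its trace
nor its Hilbert--Schmidt norm. The adjoint action on traceless operators is
irreducible. A global Haar conjugation therefore sends a positive operator of
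trace at most one on that space to a multiple of the identity, of
Hilbert--Schmidt norm at most $(4^n-1)^{-1/2}$. By Eq.~\eqref{eq:gap},
\[
\|\Sigma_i\|_{\HS}\le\lambda^m\|\Sigma_{i-1}\|_{\HS}+(4^n-1)^{-1/2}.
\]
Iterate, and use $\bra Y\Sigma_k\ket Y\le\|\Sigma_k\|_{\HS}$. $\square$

\subsection{Pauli weights and the butterfly triangle}

If location $u$ lies in layer $t$, put
$B_u=U_{\le t}^\dagger Q_uU_{\le t}$, where $U_{\le t}$ is the product of the
first $t$ layers. Then $U(x)=U\prod_ue^{ix_uB_u}$, with later locations on the
left. A \emph{pattern} is a set $S$ of locations, and $B_S$ is the ordered
product of its $B_u$. The vector $\varphi_S=UB_S\ket0$ is the output of the
circuit with the Pauli faults $Q_u$, $u\in S$, inserted.

\begin{lemma}
\label{lem:pauli}
\begin{enumerate}
\item[(1)] If $X$ is fixed and traceless with $\|X\|_2\le1$, then
$\Ee|\bra0U_{\le t}^\dagger XU_{\le t}\ket0|^2\le2(4/5)^{t-1}+4\cdot2^{-n}$
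for $t\ge1$.
\item[(2)] In case (a), let $r=o(n)$. Uniformly over patterns with
$|S|+|S'|\le r$,
\[
\sum_{Q\ne1,\ \supp Q\subseteq A}\Ee|\bra{\varphi_{S'}}Q\ket{\varphi_S}|^2
\le e^{-cn},
\]
where the sum is over Pauli strings.
\end{enumerate}
\end{lemma}

\emph{Proof.} (i) \emph{Weights.} For a random operator $X$, put
$\omega(Q)=\Ee|\ntr(QX)|^2$. Run the circuit backward. Multiplying $X$ on either
side by a Pauli fault $F$ replaces $\omega(Q)$ by $\omega(QF)$, with phases
ignored. Conjugating by an independent Haar gate on a pair $e$ fixes $\omega(Q)$
if $Q$ is trivial on $e$. Otherwise it averages $\omega$ over the fifteen
nontrivial entries on $e$. The first layer covers all qubits and cancels the
cross terms between distinct strings. At the end, $\Ee|\bra0X\ket0|^2$ is thus
the sum of $\omega$ over the diagonal strings, those made of $1$ and $Z$.

(ii) \emph{A random set.} Let $\chi_R(Q)$ indicate $\supp Q\subseteq R$. Its sum
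over diagonal strings is $2^{|R|}$. Say that $e$ \emph{straddles} $R$ if
$|e\cap R|=1$. Other gates fix $\chi_R$, and a straddling gate acts by
\[
\chi_R\mapsto\tfrac15\chi_{R\cup e}+\tfrac45\chi_{R\setminus e}.
\]
Read this as a random update of $R$. It multiplies the mean of $z^{|R|}$ by
$m(z)=z/5+4/(5z)$, which is at most one for $1\le z\le4$. After a layer, no pair
of that layer straddles $R$. Some pair of the next layer therefore does, unless
$R$ is empty or is the full chain.

(iii) \emph{Part (1).} The gate maps are symmetric. The expectation is
therefore $\sum_Q|\ntr(QX)|^2\zeta(Q)$, where $\zeta$ is the indicator of the
diagonal strings evolved forward. The first layer turns that indicator into
$\frac45\chi_\emptyset+\frac15\chi_e$ on each pair. Hence $\zeta$ is a mixture
of the $\chi_R$, and it does not increase when $\supp Q$ grows. It suffices to
bound the sum of $\zeta$ over the three nontrivial strings on one site $y$.

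That sum is $\Ee[2^{|R|}-1]$, with $R$ run backward from $\{y\}$. Since
$m(2)=4/5$, the sets that are neither empty nor full contribute at most
$2(4/5)^{t-1}$. Since $m(4)=1$, the full set has probability at most $4^{1-n}$
and contributes at most $4\cdot2^{-n}$.

(iv) \emph{Coupling for part (2).} The initial weight is
$\chi_A-\chi_\emptyset$. Run two sets $R\supseteq R'$ backward from $A$ and
$\emptyset$, using the same random choice at each gate. At a fault $F$ on $e$,
add $e$ to both sets. If $e$ is disjoint from $R\setminus R'$, then
\[
(\chi_R-\chi_{R'})(QF)\le(\chi_{R\cup e}-\chi_{R'\cup e})(Q).
\]
Otherwise call the fault a \emph{hit}. In that case use
$\chi_R(QF)\le\chi_{R\cup e}(Q)$, and drop the subtracted term from then on. Let
$\mathcal B$ be the event that a hit occurs or that $R\ne R'$ at the end. The
sum in (2) is at most
\begin{equation}
\Ee[2^{|R|}1_{\mathcal B}]\le(\Ee\,3^{|R|})^{\alpha}
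\Pr[\mathcal B]^{1-\alpha},\qquad\alpha=\ln2/\ln3,
\label{eq:holder}
\end{equation}
by H\"older's inequality.

(v) \emph{The first factor.} Each fault adds at most two sites. Since $m(4)=1$,
the set $R$ ever becomes full with probability at most $4^{a+2r-n}$. Call a
layer exceptional if it is the first one processed or contains a fault. In every
other layer, a set that is neither empty nor full is straddled. As $m(3)=13/15$,
\[
\Ee\,3^{|R|}\le9^r\big[3^a(13/15)^{\tau-r-1}+\tau\big]+3^n4^{a+2r-n}=e^{o(n)}.
\]
Here $\tau$ accounts for the empty set. The last step uses $a\le n/(20K)$ and
$n/K\le\tau\le Kn$.

(vi) \emph{The second factor.} The difference $R\setminus R'$ stays inside the
longest interval $\{1,\dots,Y\}$ contained in $R$. Indeed, a fault creates no
difference. A gate leaves a difference on $e$ only if one was already there and
$e$ ends up inside $R$. In that case all sites to the left of $e$ were in $R$
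and remain there. In particular, an empty difference stays empty.

Take $z=1.1$. Then $m(z)<0.9473<z^{-v}$. After $D$ layers,
\[
\Ee\big[z^{|R|};\ R\ne R',\ R\text{ never full}\big]
\le z^{a+2r}m(z)^{D-r-1}\le z^{a+3r+1-vD}.
\]
The same bound holds just before any fault in the next layer. A hit at a gate on
$(y,y+1)$ requires $|R|\ge y$. By Markov's inequality and
Eq.~\eqref{eq:wedge}, it occurs without $R$ being full with probability at most
$z^{3r+1-\varepsilon n}$. Consequently
\[
\Pr[\mathcal B]\le4^{a+2r-n}+r\,z^{3r+1-\varepsilon n}+z^{a+3r+1-v\tau}
\le e^{-cn}.
\]
Eq.~\eqref{eq:holder} now gives part (2). $\square$

\subsection{Almost nine independent directions per gate}

\begin{lemma}
\label{lem:gram}
For each $\varepsilon>0$ there is $\eta>0$ such that the following holds for
large $n$. Take nine locations at every gate of a window, active or not, and let
$G_{uu'}=\ntr(B_uB_{u'})$. The expected number of eigenvalues of $G$ below
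$\eta$ is at most $\varepsilon ns$.
\end{lemma}

\emph{Proof.} (i) \emph{Cells.} Fix a large even constant $m$. Divide the
window into rows of $m^2$ layers, separated by buffers of $2m$ layers. Divide
each row into cells of width $m^3$, separated from each other and from the ends
of the chain by at least $2m^2$ sites. This can be done so that the cells contain
all but a fraction $O(1/m)$ of the locations. Pull the operators of each cell
back to the start of its row. Different cells in a row then have disjoint
supports, so their operators are orthogonal.

(ii) \emph{One cell.} Suppose all gates in the row are swaps. The nine operators
at the gate $(y,y+1)$ in layer $t$ of the row pull back to the nine weight-two
strings on the sites $y-t+1$ and $y+t$. These strings are distinct across the
cell. The Gram determinant of the cell is therefore a nonzero real-analytic
function of its finitely many relevant gates, and it is almost surely nonzero.
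Up to translation there are finitely many kinds of cell. Hence there is
$\eta>0$ such that the Gram matrix of a cell is at least $2\eta$ with
probability at least $1-1/m$. Call such a cell good.

(iii) \emph{Different cells.} In each good cell, apply Gram--Schmidt to its
operators. The resulting basis has at most $5m^5$ traceless elements and depends
only on the gates of its row. By the light cone, a cell is orthogonal to all but
$O(k)$ of the cells that lie $k$ rows away. For the remaining cells, condition
on the rows and apply Lemma~\ref{lem:decor} to the $k$ buffers in between. The
joint Gram matrix of these bases is $1+F$, where
\[
\Ee\|F\|_{\HS}^2\le O(ns\,m^5)\sum_{k=1}^sk\,(\lambda^{mk}+C2^{-n})\le ns/m
\]
if $m$ is large and then $n$ is large.

(iv) \emph{Counting.} At most $4\|F\|_{\HS}^2$ eigenvalues of $1+F$ lie below
$1/2$. Thus the quadratic form of $G$ is at least $\eta|y|^2$ on a subspace of
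coefficient vectors $y$ whose dimension is at least the number of locations in
good cells, minus $4\|F\|_{\HS}^2$. Its expected codimension is $O(ns/m)$.
Take $m$ large. $\square$

\subsection{Two deterministic estimates}

Group the windows into \emph{epochs} of $q$ consecutive windows, the last epoch
possibly shorter. There are $p\le n/s+1$ epochs, each with at most $L=5nsq$
locations.

Pulled back to the start of its window, the operator of a location on $(y,y+1)$
is supported in $\{y-s+1,\dots,y+s\}$. Call two locations \emph{neighbors} if
they share a window and these intervals meet. Each location has at most
$b=18s^2$ neighbors, itself included.

For window $k$, let $W_k(x)$ be the ordered product of its factors
$e^{ix_uB_u}$, and put
\[
f_k(x,x')=\ntr\big(W_k(x')^\dagger W_k(x)\big).
\]
Let $G_k$ be the Gram matrix of its active locations.

For epoch $i$, let $E_i(x)$ be the ordered product of its factors
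$e^{ix_uB_u}=\cos x_u+i\sin x_u\,B_u$. Expand it in patterns, and let $T_i(x)$
keep those of size at most $j$. Let $T_{i,u}(x)$ be the part of size exactly $j$
in the product over the locations of the epoch that precede $u$. Sorting the
discarded patterns by their $(j+1)$-th location gives
\begin{equation}
E_i-T_i=\sum_uK_uT_{i,u},\qquad\|K_u\|\le1,
\label{eq:duhamel}
\end{equation}
where $K_u$ is $i\sin x_u\,B_u$ followed by the later rotations of the epoch. A
tilde denotes the \emph{decoupled} version of an operator, in which each window
acts on its own copy of the chain. Eq.~\eqref{eq:duhamel} also holds with tildes.

\begin{lemma}
\label{lem:det}
Fix $\eta>0$. For large $n$, every instance, and all
$x,x'\in[-\sigma,\sigma]^M$:
\begin{enumerate}
\item[(1)] $\|\tilde T_{i,u}(x)\|_2\le e^{-j}$.
\item[(2)] If the restriction $y$ of $x-x'$ to window $k$ satisfies
$y^{\mathsf T}G_ky\ge\eta|y|^2$, then $|f_k(x,x')|\le e^{-\eta|y|^2/8}$.
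\end{enumerate}
\end{lemma}

\emph{Proof of (1).} Expand the squared norm over pairs $S,S'$ of size $j$.
Each coefficient has modulus at most $\sigma^{2j}$. The trace of
$\tilde B_{S'}^\dagger\tilde B_S$ vanishes if one of its $2j$ factors has no
neighbor among the others.

Count the ordered $2j$-tuples of locations with no such isolated entry. Their
neighbor graph has a rooted spanning forest with at most $j$ trees. There are at
most $(2j)^{2j}$ forests. Each root has at most $L$ choices of location and each
other vertex at most $b$, giving at most $(Lb)^j$ choices in all. Each pair
$S,S'$ corresponds to $(j!)^2$ tuples. Hence
\[
\|\tilde T_{i,u}\|_2^2\le(4e^2\sigma^2Lb)^j=(360e^2/s^3)^j\le e^{-2j}.
\]

\emph{Proof of (2).} Work at the start of the window. Let $D_u$ be traceless
Hermitian operators supported in the intervals above, with $\|D_u\|\le1$. Color
the locations with $b$ colors so that distinct neighbors differ in color. Within
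one color, the $D_u$ are independent centered random variables under $\ntr$. The
fourth moment of their weighted sum is thus at most $3(\sum y_u^2)^2$. The
triangle inequality and Cauchy--Schwarz over the colors give
\begin{equation}
\Big\|\sum_uy_uD_u\Big\|_2\le\Big\|\sum_uy_uD_u\Big\|_4\le2\sqrt b\,|y| .
\label{eq:fourth}
\end{equation}

For $0\le\xi\le1$ put $Z_\xi=W_k(x')^\dagger W_k(x'+\xi y)$. Then $Z_0=1$ and
$dZ_\xi/d\xi=iZ_\xi H_\xi$, with $H_\xi=\sum_uy_uB_u(\xi)$. Here $B_u(\xi)$ is
$Q_u$ pulled back through the perturbed window. It is traceless and supported in
the same interval as $B_u$. At most $b$ rotations affect it, so
$\|B_u(\xi)-B_u\|\le2\sigma b$. With $H=\sum_uy_uB_u$,
\[
Z_1-1-iH=i\int_0^1\big[Z_\xi(H_\xi-H)+(Z_\xi-1)H\big]\,d\xi .
\]
Eq.~\eqref{eq:fourth} gives $\|Z_\xi-1\|_4\le2\sqrt b\,|y|$. Applying it again,
together with H\"older's inequality,
\[
\|Z_1-1-iH\|_2\le4\sigma b^{3/2}|y|+4b|y|^2=O(s^{-1/2})\,|y|,
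\]
because $|y|\le2\sigma\sqrt{5ns}$. Now $H$ is traceless and
$\|H\|_2\ge\sqrt\eta\,|y|$. Therefore
$1-|f_k|^2=\|\cQ Z_1\|_2^2\ge\eta|y|^2/4$ for large $n$. $\square$

\subsection{Proposition~\ref{prop:sep}}
\label{app:sep}

We show that, with probability at least $1-e^{-cs}$,
\begin{equation}
\Big|\bra{\varphi(x')}O\ket{\varphi(x)}-\ntr(O)\prod_kf_k(x,x')\Big|\le e^{-j/2}
\label{eq:factor}
\end{equation}
for all $x,x'\in[-\sigma,\sigma]^M$ and all unitaries $O$ on $A$.

(i) \emph{One good event.} Call a pattern \emph{sparse} if it has at most $j$
locations in each epoch. One epoch has at most $\Delta=(L+1)^j$ sparse patterns.
Since $L$ is polynomial in $n$,
\[
\Delta=e^{o(s)},\qquad\Delta^p=e^{o(n)},\qquad pj=o(n).
\]
For sparse patterns $S_i,S_i'$ in epoch $i$, write
$\cL_i(X)=B_{S_i'}^\dagger XB_{S_i}$. Let $\Xi$ be the sum of the following four
quantities, in which all patterns are sparse:
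\begin{align*}
\Xi_1&=\sum_i\sum_{S_i,S_i'}\big|\ntr(B_{S_i'}^\dagger B_{S_i})
 -\ntr(\tilde B_{S_i'}^\dagger\tilde B_{S_i})\big|,\\
\Xi_2&=\sum_{h<i}\ \sum_{S_h,S_h',\dots,S_i,S_i'}
 \big|\ntr(\cL_h\cQ\cL_{h+1}\cQ\cdots\cQ\cL_i1)\big|,\\
\Xi_3&=\sum_{S,S'}\big|\bra0B_{S'}^\dagger B_S\ket0
 -\ntr(B_{S'}^\dagger B_S)\big|,\\
\Xi_4&=\sum_{S,S'}\Big(\sum_{Q\ne1,\ \supp Q\subseteq A}
 |\bra{\varphi_{S'}}Q\ket{\varphi_S}|^2\Big)^{1/2}.
\end{align*}
None of them depends on $x$, $x'$ or $O$.

Consider a term of $\Xi_1$. The decoupled trace is the product of the traces for
the individual windows. In the true trace, the last window contributes the
innermost operator. Split that operator into its scalar and traceless parts.
Condition on all gates outside the preceding gap, and apply
Lemma~\ref{lem:decor} with $k=1$ to the traceless part. Repeat with the scalar
part, whose modulus is at most one, and the remaining windows. This gives
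\[
\Ee\,\Xi_1\le\tau\Delta^2(\lambda^{g/4}+C2^{-n/2}).
\]

Consider a term of $\Xi_2$. Condition on all gates outside the $i-h$ gaps that
separate the epochs $h,\dots,i$. Move each operator to the start of its epoch.
The maps between those gaps are then fixed left and right multiplications by
unitaries, and $\cQ$ commutes with conjugation. Lemma~\ref{lem:decor} gives
\[
\Ee\,\Xi_2\le\sum_{h<i}\Delta^{2(i-h+1)}
\big(\lambda^{(i-h)g/4}+C2^{-n/2}\big).
\]

Lemma~\ref{lem:pauli}(1), applied to the first $\lceil\varepsilon n\rceil$
layers, gives $\Ee\,\Xi_3\le\Delta^{2p}e^{-cn}$. Lemma~\ref{lem:pauli}(2) gives
the same bound for $\Xi_4$, which is zero in case (b). Altogether
$\Ee\,\Xi\le e^{-cs}$. Since $j=o(s)$, Markov's inequality gives
$\Xi\le e^{-3j}$ with probability at least $1-e^{-cs}$, for a smaller $c$. Fix
such an instance. Steps (ii)--(v) are deterministic.

(ii) \emph{Single epochs.} Call a linear combination of the sparse $B_S$ of one
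epoch \emph{short} if its coefficients have modulus at most one. Both $T_i$ and
$T_{i,u}$ are short. Lemma~\ref{lem:det}(1) and Eq.~\eqref{eq:duhamel} give
$\|\tilde E_i-\tilde T_i\|_2\le Le^{-j}$. Removing the tildes costs at most
$\Xi_1$ in each inner product. Hence
\begin{equation}
\|T_{i,u}(x)\|_2^2\le2e^{-2j},\qquad
\ntr\big(T_i(x')^\dagger T_i(x)\big)
=\prod_{k\in\text{epoch }i}f_k(x,x')+O(Le^{-j}).
\label{eq:single}
\end{equation}

(iii) \emph{Renewal across epochs.} Let $Y_i,Y_i'$ be short operators of epoch
$i$. Suppose $\alpha_i=\ntr(Y_i'^\dagger Y_i)$ satisfies
$|\alpha_i|\le1+n^{-2}$. Put $\mathcal M_i(X)=Y_i'^\dagger XY_i$ and
$N_i=\ntr(\mathcal M_1\cdots\mathcal M_i1)$, with $N_0=1$. Split off the scalar
part after each map, starting with $\mathcal M_i$. This yields the exact identity
\[
N_i=\alpha_iN_{i-1}+\sum_{h<i}N_{h-1}\,
\ntr(\mathcal M_h\cQ\mathcal M_{h+1}\cQ\cdots\cQ\mathcal M_i1).
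\]
The moduli of the traces in the sum add up to at most $\Xi_2$. By induction,
$|N_i|\le(1+n^{-2}+\Xi)^i\le2$. It follows that
$|N_i-\prod_{h\le i}\alpha_h|\le4p\,\Xi$. Replacing the trace in $N_i$ by the
expectation in $\ket0$ costs at most $\Xi_3$. Thus
\begin{equation}
\Big|\bra0Y_1'^\dagger\cdots Y_i'^\dagger Y_i\cdots Y_1\ket0
-\prod_{h\le i}\alpha_h\Big|\le5p\,\Xi .
\label{eq:renewal}
\end{equation}
By Eq.~\eqref{eq:single}, the hypothesis on $\alpha_i$ holds for all the choices
made below.

(iv) \emph{Truncation.} Put $\psi(x)=UT_p(x)\cdots T_1(x)\ket0$. Telescope over
the epochs and use Eq.~\eqref{eq:duhamel}:
\[
\|\varphi(x)-\psi(x)\|\le\sum_i\sum_u\|T_{i,u}T_{i-1}\cdots T_1\ket0\|
\le3pLe^{-j}.
\]
The last step holds because Eqs.~\eqref{eq:single} and~\eqref{eq:renewal} bound
each squared norm by $4e^{-2j}+5p\,\Xi$.

(v) \emph{The operator on $A$.} The Pauli coefficients of a unitary $O$ have
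squared moduli summing to one. Expanding $\psi$ in sparse patterns and applying
Cauchy--Schwarz,
\[
\big|\bra{\psi(x')}O\ket{\psi(x)}-\ntr(O)\braket{\psi(x')}{\psi(x)}\big|
\le\Xi_4 .
\]
Eqs.~\eqref{eq:single} and~\eqref{eq:renewal} give
$\braket{\psi(x')}{\psi(x)}=\prod_kf_k+O(pLe^{-j})$. Combine this with step
(iv). The total error is $\mathrm{poly}(n)\,e^{-j}\le e^{-j/2}$, which proves
Eq.~\eqref{eq:factor}.

(vi) \emph{The subspace.} Let $\cY_k$ be spanned by the eigenvectors of $G_k$
with eigenvalue at least $\eta$, and put $\cY=\bigoplus_k\cY_k$. The matrix
$G_k$ is a principal submatrix of the matrix in Lemma~\ref{lem:gram}. By
interlacing it has no more eigenvalues below $\eta$ than that matrix does. The
counts for different windows are independent and lie in $[0,5ns]$. There are
between $\tau/(3s)$ and $\tau/s$ windows. Hoeffding's inequality gives
$\dim\cY\ge M-2\varepsilon n\tau$, except with probability
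$e^{-c\tau/s}\le e^{-s}$. For $x-x'\in\cY$, Lemma~\ref{lem:det}(2) gives
$\prod_k|f_k|\le e^{-\eta|x-x'|^2/8}$. Together with Eq.~\eqref{eq:factor},
this proves the proposition. $\square$

\subsection{Theorem~\ref{thm:haar}}
\label{app:haar}

Taking $V=1$ gives the lower bound, since the first layer alone makes
$\Ee\ket\varphi\bra\varphi=2^{-n}1$. For the upper bound we may assume that
$\varepsilon$ is below a small absolute constant. All constants in this
subsection are absolute.

(i) \emph{Parameters.} Let $\ell$ be the least even integer that is at least
$\varepsilon^{-1}\log\tau$. Put
\[
h=\lfloor n/\ell\rfloor,\qquad T=\lfloor\tau/2\rfloor,\qquad
k=\big\lfloor\tfrac16\log(1/\lambda)\,\varepsilon\tau/\ell\big\rfloor .
\]
The hypotheses imply $\ell\le2\varepsilon^{-1}\log\tau\le2\varepsilon n$, and
hence
\begin{equation}
h\ell\ge(1-2\varepsilon)n,\qquad
1\le c\,\varepsilon^{-1}\tau_p\log\tau\le k\le2^{\varepsilon\ell},\qquad
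\lambda^{\varepsilon hT}\le2^{-nk}.
\label{eq:params}
\end{equation}
Divide the first $h\ell$ qubits into $h$ consecutive blocks of length $\ell$.

(ii) \emph{Contraction on blocks.} Work with operators on $k$ copies of the
chain. The averaged action of two layers is a unital channel
$\cT=\mathcal C\circ\bigotimes_i\cT_i$. Here $\cT_i$ is the two-layer brickwall
inside block $i$, and $\mathcal C$ contains the remaining gates. Let $\Pi_i$ be
the Haar twirl of block $i$. For $I\subseteq\{1,\dots,h\}$ put
\[
\Pi_I=\prod_{i\in I}\Pi_i\prod_{i\notin I}(1-\Pi_i),\qquad
\Pi=\sum_{|I|\ge(1-\varepsilon)h}\Pi_I .
\]
The $\Pi_I$ are mutually orthogonal Hilbert--Schmidt projections. They sum to
the identity and commute with $\bigotimes_i\cT_i$. By Eq.~\eqref{eq:gap}, that
tensor product has norm at most $\lambda^{h-|I|}$ on the range of $\Pi_I$.
Since $\mathcal C$ is a Hilbert--Schmidt contraction,
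\begin{equation}
\|\cT(1-\Pi)X\|_{\HS}\le\lambda^{\varepsilon h}\|X\|_{\HS}.
\label{eq:contract}
\end{equation}

(iii) \emph{The invariant part.} By the hook-content formula, every irreducible
constituent of $(\mathbb C^{2^\ell})^{\otimes k}$ has dimension at least
$((2^\ell-k)/k)^k\ge2^{(1-2\varepsilon)\ell k}$. By Schur's lemma, the twirl
$\prod_{i\in I}\Pi_i$ therefore sends an operator of unit trace norm to one of
operator norm at most $2^{-(1-2\varepsilon)\ell k|I|}$. Each factor $1-\Pi_i$ at
most doubles the trace norm, and there are at most $2^h$ sets $I$. So every
$X\ge0$ with $\mathrm{Tr}\,X\le1$ satisfies
\begin{equation}
\|\Pi X\|\le\vartheta:=4^h\,2^{-(1-2\varepsilon)(1-\varepsilon)h\ell k}
\le2^{-(1-C\varepsilon)nk}.
\label{eq:flat}
\end{equation}

(iv) \emph{Iteration.} Let $\rho_t=\cT^t((\ket0\bra0)^{\otimes k})$, and let
$X_t$ be the positive part of $\rho_t-t\vartheta1$. Then
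$\mathrm{Tr}\,X_t\le1$ and $\rho_t\le X_t+t\vartheta1$. As $\cT$ is positive and
unital, Eq.~\eqref{eq:flat} gives
\[
\rho_{t+1}-(t+1)\vartheta1\le\cT(1-\Pi)X_t .
\]
Monotonicity of eigenvalues and Eq.~\eqref{eq:contract} imply
$\|X_{t+1}\|_{\HS}\le\lambda^{\varepsilon h}\|X_t\|_{\HS}$. Therefore
$\|\rho_T\|\le T\vartheta+\lambda^{\varepsilon hT}$. An unpaired final layer
cannot increase this norm. By Eq.~\eqref{eq:params} and
$T\le2^{\varepsilon^2n}$, every unit vector $w$ satisfies
\[
\Ee|\braket w\varphi|^{2k}\le2^{-(1-C\varepsilon)nk}.
\]

(v) \emph{The maximum.} Apply Lemma~\ref{lem:net} with $J=\tau$ and
$P\le8n\tau_p$. By Jensen's inequality,
\[
\Ee\,\delta^*\le e^{20P/\tau^2}
\Big(\sum_{w\in\mathcal W}\Ee|\braket w\varphi|^{2k}\Big)^{1/k}
\le e^{20P/\tau^2}\,2^{P\log\tau/k}\,2^{-(1-C\varepsilon)n}.
\]
Both $P/\tau^2$ and $P\log\tau/k$ are $O(\varepsilon n)$, the latter by
Eq.~\eqref{eq:params}. Enlarging $C$ completes the proof. $\square$

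\end{document}
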